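\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}

\title[$C^0$ transversality and shadowing]{$C^0$ transversality implies shadowing for Axiom A diffeomorphisms exactly up to dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

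\begin{document}

\begin{abstract}
Murakami (2024) showed that the $C^0$ transversality condition of Petrov and Pilyugin implies the shadowing property for Axiom A diffeomorphisms in dimension at most three. We determine all dimensions in which this implication holds. It is true up to dimension six, where $C^0$ transversality is moreover equivalent to inverse shadowing. It is false on every closed manifold of dimension at least seven, even for $C^\infty$ diffeomorphisms with finite nonwandering set. In arbitrary dimension, we prove that shadowing follows from a homological transversality condition over any one field, which weakens Murakami's $T^{s,u}$-condition.
\end{abstract}

\maketitle

\section{Introduction}
An Axiom A diffeomorphism has the shadowing property near each of its basic sets. Whether it has the property globally depends on how its stable and unstable manifolds meet. Robinson \cite{R} proved that strong transversality is sufficient. Since shadowing is invariant under topological conjugacy, it is natural to look for a topological substitute for transversality.

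On surfaces the answer is known. Sakai \cite{S} introduced $C^0$ transversality of curves, and Pilyugin and Sakai \cite{PS} proved that, for Axiom A diffeomorphisms of surfaces, it is equivalent both to shadowing and to inverse shadowing. Petrov and Pilyugin \cite{PP} defined $C^0$ transversality in all dimensions and gave a homological sufficient condition for it. Murakami \cite{Mu} proved that a stronger homological condition, the $T^{s,u}$-condition, implies shadowing. He deduced that $C^0$ transversality implies shadowing if all stable and unstable manifolds have dimension or codimension at most one, and in particular in dimension at most three. To our knowledge, the general case has remained open.

In this paper we settle it: $C^0$ transversality implies shadowing for all Axiom A diffeomorphisms of a closed manifold if and only if the dimension of the manifold is at most six. We also determine exactly which types of tangency can cause the failure.

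Throughout, $M$ is a closed $C^\infty$ Riemannian manifold of dimension $m$ and $f$ is a $C^1$ Axiom A diffeomorphism of $M$, with nonwandering set $\Omega(f)$. Through each $z\in M$ pass injectively immersed $C^1$ manifolds $W^u(z)$ and $W^s(z)$. Neighborhoods in these manifolds always refer to their intrinsic topologies. The \emph{type} of $z$ is the pair
\[
(u,u')=(\dim W^u(z),\ m-\dim W^s(z)).
\]
Thus $u$ and $u'$ are the unstable indices of the basic sets from which the orbit of $z$ comes and to which it goes. We call $z$ a \emph{tangency} if $T_zW^u(z)+T_zW^s(z)\ne T_zM$.

Our first theorem holds in every dimension. Given a field $\F$, we say that $f$ is \emph{$\F$-transverse} at $z$ if, roughly, every neighborhood of $z$ in $W^u(z)$ carries an $\F$-chain whose boundary links $W^s(z)$. The \emph{bi-shadowing property} contains both shadowing and inverse shadowing. Precise definitions are in Section \ref{sec.prelim}.

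\begin{thm}\label{thm.hom}
Let $f$ be a $C^1$ Axiom A diffeomorphism and let $\F$ be a field. If $f$ is $\F$-transverse at every point of $M$, then $f$ has the bi-shadowing property.
\end{thm}

The case $\F=\Q$ contains \cite[Theorem 1.1]{Mu}; see Remark \ref{rk.T}. As in \cite{Mu}, one step of the proof is to exclude cycles.

\begin{pro}\label{pro.nocycle}
Under the hypothesis of Theorem \ref{thm.hom}, $f$ has no cycles.
\end{pro}

We now state the condition of Petrov and Pilyugin for invariant manifolds.

\begin{dfn}[\cite{PP}]
Let $h^\sigma:W^\sigma(z)\to M$, $\sigma=s,u$, be the inclusions. We say that $f$ is \emph{$C^0$ transverse at $z$} if for all neighborhoods $U^\sigma$ of $z$ in $W^\sigma(z)$ there is $\delta>0$ such that
\[
\tilde h^u(U^u)\cap\tilde h^s(U^s)\neq\emptyset
\]
whenever the maps $\tilde h^\sigma$ are continuous and uniformly $\delta$-close to $h^\sigma$. If this holds at every $z\in M$, then $f$ satisfies the \emph{$C^0$ transversality condition}.
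\end{dfn}

\begin{thm}\label{thm.equiv}
Let $f$ be a $C^1$ Axiom A diffeomorphism with no tangency of a type $(u,u')$ such that
\begin{equation}\label{eq.range}
3\le u'<u\le m-3.
\end{equation}
Then the following are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item $f$ satisfies the $C^0$ transversality condition;
\item $f$ is $\Q$-transverse at every point;
\item $f$ has the bi-shadowing property;
\item $f$ has the inverse shadowing property.
\end{enumerate}
In particular, each of them implies the shadowing property.
\end{thm}

The range \eqref{eq.range} is empty when $m\le6$.

\begin{cor}
If $\dim M\le 6$, a $C^1$ Axiom A diffeomorphism satisfying the $C^0$ transversality condition has the shadowing property. In these dimensions the condition is equivalent to inverse shadowing.
\end{cor}

The last theorem shows that no pair can be removed from \eqref{eq.range}.

\begin{thm}\label{thm.example}
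Let $M$ be any closed manifold of dimension $m\ge7$ and let $(u,u')$ satisfy \eqref{eq.range}, for instance $(u,u')=(4,3)$. There is a $C^\infty$ Axiom A diffeomorphism $f$ of $M$ such that:
\begin{enumerate}[label=\rm(\arabic*)]
\item $\Omega(f)$ is a finite set of fixed points and $f$ has no cycles;
\item $f$ satisfies the $C^0$ transversality condition, and all its tangencies are of type $(u,u')$ or $(u',u')$;
\item $f$ has neither the shadowing property nor the inverse shadowing property.
\end{enumerate}
\end{thm}

The example has two consecutive heteroclinic connections. The first is detected by homology modulo $2$, the second has degree $2$, and no orbit can follow both. Hence the field in Theorem \ref{thm.hom} cannot be allowed to depend on the point. We make no claim about the implication from shadowing to $C^0$ transversality; see \cite{Pe} on shadowing at nontransverse intersections.

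The proof of Theorem \ref{thm.hom} deforms the orbit equation to a product of maps. This idea comes from the covering relations of Zgliczy\'nski and Gidea \cite{ZG}; see \cite{DSZ} for chains with decreasing unstable dimensions. Theorem \ref{thm.equiv} uses Hopf's extension theorem in the manner of the classical theory of stable values \cite{HW}. The use of torsion at all small scales in Theorem \ref{thm.example} is inspired by Pontryagin's surfaces \cite{Po}.

\section{Preliminaries}\label{sec.prelim}
A sequence $\{x_k\}_{k\in\Z}$ is a \emph{$d$-pseudotrajectory} if $\dist(f(x_k),x_{k+1})<d$ for all $k$. A \emph{$d$-method} is a sequence of continuous maps $\psi_k:M\to M$, $k\in\Z$, with $\dist(\psi_k(x),f(x))<d$ for all $x$ and $k$. A \emph{trajectory} of the method is a sequence with $y_{k+1}=\psi_k(y_k)$ for all $k\in \Z$. It \emph{$\e$-shadows} $\{x_k\}$ if $\dist(x_k,y_k)<\e$ for all $k$.

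We say that $f$ has the \emph{bi-shadowing property} (compare \cite{ADKKP}) if for every $\e>0$ there is $d>0$ such that every $d$-pseudotrajectory is $\e$-shadowed by some trajectory of every $d$-method. Restricting to the method $\psi_k=f$ gives the \emph{shadowing property}. Restricting to exact trajectories $x_k=f^k(x_0)$ gives the \emph{inverse shadowing property} with respect to continuous methods \cite{Pi}.

\begin{dfn}
A continuous map $g:X\to\R^c$ is \emph{$\F$-essential} if the homomorphism of singular homology groups
\[
g_*:H_c(X,X\setminus g^{-1}(0);\F)\to H_c(\R^c,\R^c\setminus\{0\};\F)\cong\F
\]
is nonzero.
\end{dfn}

We use three elementary facts. If a restriction of $g$ is $\F$-essential, so is $g$. Being $\F$-essential is invariant under homotopies with constant zero set. Finally, a Cartesian product of $\F$-essential maps is $\F$-essential, by naturality of the homology cross product and because $\F$ has no zero divisors.

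The next lemma will produce all our intersections and orbits.

\begin{lem}\label{lem.solve}
Let $X$ be a compact metric space and let $g:X\to\R^c$ be $\F$-essential. There is $\delta>0$ with the following property. Let $C$ be a nonempty compact convex subset of any $\R^N$, and let $S:X\times C\to C$ and $\Gamma:X\times C\to\R^c$ be continuous maps such that
\[
|\Gamma(a,v)-g(a)|\le\delta\quad\text{whenever } S(a,v)=v.
\]
Then there is $(a,v)$ with $S(a,v)=v$ and $\Gamma(a,v)=0$.
\end{lem}

\begin{proof}
Singular chains have compact support. So there are a compact set $X_0\subset X\setminus g^{-1}(0)$ and a class $\zeta\in H_c(X,X_0;\F)$ with $g_*\zeta\ne0$. Choose $\delta>0$ with $|g|>\delta$ on $X_0$.

Let $B$ be a closed ball containing $C$ in its interior, let $R:B\to C$ be a retraction, and fix $v_0\in C$. By Tietze's theorem, the restriction of $\Gamma-g$ to the compact set $\{(a,v)\in X\times C: S(a,v)=v\}$ extends to a continuous map $E:X\times B\to\R^c$ with $|E|\le\delta$. For $0\le\tau\le1$ put
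\[
\Phi_\tau(a,v)=\bigl(g(a)+\tau E(a,v),\ v-\tau S(a,Rv)-(1-\tau)v_0\bigr).
\]
These maps have no zeros on $(X_0\times B)\cup(X\times\partial B)$. The product map $\Phi_0$ sends $\zeta\times[B,\partial B]$ to a nonzero class of $H_{c+N}(\R^{c+N},\R^{c+N}\setminus\{0\};\F)$. Hence so does $\Phi_1$, and $\Phi_1$ has a zero $(a,v)$. There $v=S(a,Rv)\in C$. Thus $S(a,v)=v$ and $\Gamma(a,v)=g(a)+E(a,v)=0$.
\end{proof}

Let $z\in M$ have type $(u,c)$. Take small embedded disks $D^\sigma$ that are neighborhoods of $z$ in $W^\sigma(z)$. Take a $C^1$ submersion $\pi$ from a neighborhood of $z$ in $M$ to $\R^c$ whose zero set coincides with $D^s$ near $z$. We call $g=\pi|_{D^u}$ a \emph{defining map} at $z$.

\begin{dfn}
We say that $f$ is \emph{$\F$-transverse at $z$} if $g$ is $\F$-essential on every neighborhood of $z$ in $D^u$.
\end{dfn}

Any other choice of $\pi$ has the form $x\mapsto A(x)\pi(x)$ near $z$, with $A$ a continuous family of invertible matrices. Deforming $A$ to $A(z)$ shows that the definition does not depend on $\pi$. It is therefore invariant along orbits. If $z$ is not a tangency, then $g$ is a submersion at $z$, and $f$ is $\F$-transverse at $z$ for every $\F$.

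\begin{rk}\label{rk.T}
For $c>0$, the $T^{s,u}$-condition of \cite{Mu} requires that every neighborhood of $z$ in $W^u(z)$ contain an embedded $c$-ball centered at $z$ whose boundary is sent by $g$ to $\R^c\setminus\{0\}$ with nonzero degree. This implies $\Q$-transversality. So does the weaker condition of \cite{PP}, in which the ball may be singular. The $T^{u,s}$-condition is the $T^{s,u}$-condition for $f^{-1}$, and $f$ has the shadowing property if and only if $f^{-1}$ does.
\end{rk}

The following extends \cite[Proposition 2]{PP}.

\begin{lem}\label{lem.C0}
If $f$ is $\F$-transverse at $z$ for some field $\F$, then $f$ is $C^0$ transverse at $z$.
\end{lem}

\begin{proof}
Let $U^u,U^s$ be given. Use a chart $\R^c\times\R^{m-c}$ centered at $z$ whose first component is $\pi$. Choose a closed ball $C\subset\R^{m-c}$ of radius $2r$ about $0$ with $\{0\}\times C\subset U^s$. Choose a compact neighborhood $X\subset U^u$ of $z$ on which $h^u=(g,k)$ with $|k|\le r$. Small perturbations of $h^u$ and $h^s$ have the form
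\[
\tilde h^u(a)=(\tilde g(a),\tilde k(a)),\qquad \tilde h^s(0,v)=(E_1(v),v+E_2(v)),
\]
with $\tilde g-g$, $\tilde k-k$, $E_1$ and $E_2$ uniformly small. Lemma \ref{lem.solve}, applied to $S(a,v)=\tilde k(a)-E_2(v)$ and $\Gamma(a,v)=\tilde g(a)-E_1(v)$, gives a point of intersection.
\end{proof}

\section{Hyperbolic charts in neighborhoods of basic sets}
We record the standard consequences of hyperbolicity that we need. They follow by extending the hyperbolic splitting and an adapted norm continuously to a neighborhood of $\Omega(f)$ and applying the Hadamard--Perron theorem \cite[Theorem 6.2.8 and Section 6.4]{KH}. Below, $E_x(r)$, $E^u_x(r)$ and $E^s_x(r)$ denote the closed $r$-balls about $0$ in $T_xM$, $E_x^u$ and $E_x^s$.

\begin{lem}\label{lem.charts}
There are a compact neighborhood $W$ of $\Omega(f)$, a continuous splitting $T_WM=E^u\oplus E^s$, a continuous norm with $|v|=\max\{|v^u|,|v^s|\}$, and constants $\lambda,\kappa,r_0,d_0>0$ with $\lambda+\kappa<1$, such that the following hold for $0<r\le r_0$.
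\begin{enumerate}[label=\rm(\arabic*)]
\item If $x,x'\in W$ and $\dist(f(x),x')\le d_0$, there are a linear isomorphism $A^u:E^u_x\to E^u_{x'}$ and a linear map $A^s:E^s_x\to E^s_{x'}$ with $\|(A^u)^{-1}\|,\|A^s\|\le\lambda$, such that $\exp_{x'}^{-1}\circ f\circ\exp_x-A^u\oplus A^s$ is $\kappa$-Lipschitz on $E_x(r_0)$.
\item If $f^k(x)\in W$ for all $k\ge0$, then
\[
\{v\in E_x(r): f^k(\exp_xv)\in\exp_{f^k(x)}E_{f^k(x)}(r)\text{ for all }k\ge0\}
\]
is the graph of a $\frac12$-Lipschitz $C^1$ map $\gamma^s_x:E^s_x(r)\to E^u_x(r)$ with $\gamma_x^s(0)=0$. Its image under $\exp_x$ is a neighborhood of $x$ in $W^s(x)$.
\item The same holds for $k\le0$, with a map $\gamma^u_x:E^u_x(r)\to E^s_x(r)$ and with $W^u(x)$.
\end{enumerate}
\end{lem}

We fix $W$ from now on. Every orbit lies in $W$ at all sufficiently large positive and negative times. Applying (2) and (3) with small $r$ to suitable iterates gives the following.

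\begin{lem}\label{lem.local}
For every $z\in M$ and every neighborhood $U$ of $z$ in $W^s(z)$, there is $\e>0$ such that $U$ contains all points $y$ with $\dist(f^k(y),f^k(z))\le\e$ for all $k\ge0$. The same holds for $W^u(z)$ and $k\le0$.
\end{lem}

\section{Homological gluing lemma}
In this section we shadow pseudotrajectories that consist of finitely many transitions separated by long stays in $W$. No assumption on cycles is made.

\begin{pro}\label{pro.glue}
Let $T,l\ge1$ be integers, and suppose that $f$ is $\F$-transverse at $z_1,\dots,z_l$. Let $d_n\to0$. For each $n$, let $\{x^n_k\}$ be a $d_n$-pseudotrajectory, let $\{\psi^n_k\}$ be a $d_n$-method, and let $t^n_1<\dots<t^n_l$ be integers. Assume that:
\begin{itemize}
\item $x^n_{t^n_i}\to z_i$ and $t^n_{i+1}-t^n_i\to\infty$ as $n\to\infty$;
\item $x^n_k\in W$ whenever $|k-t^n_i|\ge T$ for all $i$.
\end{itemize}
Then, for every $\e>0$ and all large $n$, some trajectory of $\{\psi^n_k\}$ $\e$-shadows $\{x^n_k\}$.
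\end{pro}

\begin{proof}
We usually omit the superscript $n$. For fixed $k$ we have $x_{t_i+k}\to f^k(z_i)$. Since $W$ is closed, $f^k(z_i)\in W$ for $|k|\ge T$. Changing the pseudotrajectory uniformly by $o(1)$ and enlarging $d_n$, we may assume that $x_{t_i+k}=f^k(z_i)$ for $|k|\le T$. Put
\[
\alpha_i=t_i-T,\quad \omega_i=t_i+T,\quad p_i=f^{-T}(z_i),\quad q_i=f^T(z_i).
\]

Fix $r\le r_0$ such that $\exp_xE_x(r)$ lies within $\e/4$ of $x$ for all $x\in W$. Fix $\rho\in(0,r)$ so small that, for every $i$, the set $f^k(\exp_{p_i}E_{p_i}(\rho))$ lies within $\e/4$ of $f^k(p_i)$ for $0\le k\le2T$, and the map
\[
H_i=\exp_{q_i}^{-1}\circ f^{2T}\circ\exp_{p_i}
\]
sends $E_{p_i}(\rho)$ into $E_{q_i}(r/2)$. Define
\[
X_i=E^u_{p_i}(\rho),\quad j_i(a)=a+\gamma^u_{p_i}(a),\quad \pi_i(v)=v^u-\gamma^s_{q_i}(v^s),\quad g_i=\pi_i\circ H_i\circ j_i .
\]
Then $g_i:X_i\to E^u_{q_i}$ is a parametrized defining map at $q_i$, so it is $\F$-essential. Hence $g=g_1\times\dots\times g_l$ is $\F$-essential on $X=X_1\times\dots\times X_l$. Let $\delta$ be given for $g$ by Lemma \ref{lem.solve}. It does not depend on $n$.

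Let $N\ge n+T+\max_i|t_i|$ be any integer. Put $\omega_0=-N$, $\alpha_{l+1}=N$, and
\[
J=\Z\cap\bigcup_{i=0}^l[\omega_i,\alpha_{i+1}],\qquad C=\prod_{k\in J}E_{x_k}(r).
\]
If $k$ and $k+1$ lie in one of these intervals, write
\[
\exp_{x_{k+1}}^{-1}\circ\psi_k\circ\exp_{x_k}=A^u_k\oplus A^s_k+\varphi_k,
\]
with the linear maps of Lemma \ref{lem.charts}(1). Then $\varphi_k$ is continuous, and $|\varphi_k|\le\kappa r+o(1)$ on $E_{x_k}(r)$, uniformly in $k$. The maps
\[
H_i^n=\exp_{q_i}^{-1}\circ\psi_{\omega_i-1}\circ\dots\circ\psi_{\alpha_i}\circ\exp_{p_i}
\]
converge to $H_i$ uniformly on $E_{p_i}(\rho)$. Let $R_i$ be the radial retraction of $T_{p_i}M$ onto $E_{p_i}(\rho)$.

For $(a,v)\in X\times C$ define $S(a,v)=\hat v$ as follows. For $k$ and $k+1$ in the same interval, put
\[
\hat v^s_{k+1}=A^s_kv^s_k+\varphi^s_k(v_k),\qquad
\hat v^u_k=(A^u_k)^{-1}\bigl(v^u_{k+1}-\varphi^u_k(v_k)\bigr).
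\]
At the endpoints, put $\hat v^s_{-N}=0$, $\hat v^u_N=0$, and
\[
\hat v^u_{\alpha_i}=a_i,\qquad \hat v^s_{\omega_i}=\bigl(H^n_i(R_iv_{\alpha_i})\bigr)^s\qquad(1\le i\le l).
\]
Since $\lambda+\kappa<1$, the continuous map $S$ takes values in $C$ for large $n$. Define $\Gamma=(\Gamma_1,\dots,\Gamma_l)$ by
\[
\Gamma_i(a,v)=\bigl(H^n_i(R_iv_{\alpha_i})\bigr)^u-v^u_{\omega_i}.
\]
If $S(a,v)=v$, the points $y_k=\exp_{x_k}v_k$ satisfy $y_{k+1}=\psi_k(y_k)$ inside each interval of $J$.

\begin{claim}\label{claim.limit}
As $n\to\infty$, we have $v_{\alpha_i}-j_i(a_i)\to0$ and $\pi_i(v_{\omega_i})\to0$, uniformly in $N$ and in the solutions of $S(a,v)=v$.
\end{claim}

Take any sequence of solutions with $n\to\infty$ along which $v_{\alpha_i}$ converges, say to $v_*$. The lengths of the intervals tend to infinity. Hence, for each fixed $k\ge0$,
\[
y_{\alpha_i-k}\to f^{-k}(\exp_{p_i}v_*),\qquad x_{\alpha_i-k}\to f^{-k}(p_i).
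\]
It follows that $f^{-k}(\exp_{p_i}v_*)\in\exp_{f^{-k}(p_i)}E_{f^{-k}(p_i)}(r)$. By Lemma \ref{lem.charts}(3), $v_*$ lies on the graph of $\gamma^u_{p_i}$. As $v^u_{\alpha_i}=a_i$, the first assertion follows by compactness. The second follows in the same way from Lemma \ref{lem.charts}(2). This proves the claim.

Let $n$ be large and $S(a,v)=v$. Since $|\gamma^u_{p_i}(a_i)|\le\rho/2$, Claim \ref{claim.limit} gives $|v_{\alpha_i}|\le\rho$, so $R_iv_{\alpha_i}=v_{\alpha_i}$. The vectors $v_{\omega_i}$ and $H^n_i(v_{\alpha_i})$ have the same stable component. Therefore
\[
\Gamma_i(a,v)=\pi_i\bigl(H^n_i(v_{\alpha_i})\bigr)-\pi_i(v_{\omega_i})=g_i(a_i)+o(1).
\]
Thus Lemma \ref{lem.solve} applies for all large $n$ and all admissible $N$. It gives a solution of $S(a,v)=v$ with $\Gamma(a,v)=0$, and for this solution $v_{\omega_i}=H^n_i(v_{\alpha_i})$.

Filling in the times between $\alpha_i$ and $\omega_i$, we obtain a trajectory $\{y_k\}_{|k|\le N}$ of the method with $\dist(x_k,y_k)\le\e/2$. Now keep $n$ fixed and let $N\to\infty$. Since $M$ is compact and each $\psi_k$ is continuous, a diagonal subsequence converges to the required trajectory.
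\end{proof}

\section{The proof of Proposition \ref{pro.nocycle}}
Suppose that there are basic sets $\Lambda_1,\dots,\Lambda_l$, $l\ge1$, and wandering points
\[
z_i\in W^u(\Lambda_i)\cap W^s(\Lambda_{i+1}),\qquad \Lambda_{l+1}=\Lambda_1.
\]
Put $z_{l+1}=z_1$, and choose $T$ with $f^k(z_i)\in W$ for all $i$ and all $|k|\ge T$.

Basic sets are topologically transitive. So for each $n$ there is a $(1/n)$-pseudotrajectory of the following form. It arrives at $z_1$ along the backward orbit of $z_1$. For $i=1,\dots,l$, it follows the orbit of $z_i$ for at least $n+T$ steps, jumps to $\Lambda_{i+1}$, moves inside $\Lambda_{i+1}$, and jumps to the backward orbit of $z_{i+1}$ at least $n+T$ steps before $z_{i+1}$. It ends with the forward orbit of $z_{l+1}$.

Apply Proposition \ref{pro.glue} to $z_1,\dots,z_{l+1}$, with $\psi^n_k=f$. For every $\e>0$ we obtain an orbit that visits the $\e$-ball about $z_1$ at two different times. Hence $z_1\in\Omega(f)$, a contradiction. \qed

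\section{Proof of Theorem \ref{thm.hom}}
By Proposition \ref{pro.nocycle} and the filtration theorem for Axiom A diffeomorphisms without cycles \cite{Sh}, the chain recurrent set of $f$ equals $\Omega(f)$.

\begin{claim}\label{claim.bound}
There are $d>0$ and $N_0$ such that every $d$-pseudotrajectory satisfies $x_k\notin W$ for at most $N_0$ indices $k$.
\end{claim}

Otherwise, for each $n$, some $(1/n)$-pseudotrajectory has at least $n$ such indices. By compactness, two of the corresponding points are at distance $o(1)$. Any limit of these pairs is a chain recurrent point outside $\Int W$, which is impossible. This proves the claim.

Suppose that bi-shadowing fails for some $\e>0$. Then there are $d_n\to0$, $d_n$-pseudotrajectories $\{x_k^n\}$ and $d_n$-methods $\{\psi^n_k\}$ for which no $\e$-shadowing trajectory exists. By Claim \ref{claim.bound}, the sets $\{0\}\cup\{k:x^n_k\notin W\}$ have bounded cardinality for large $n$.

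After passing to a subsequence, we may assume that this cardinality is constant, and that each difference of consecutive elements either is constant or tends to infinity. The sets then split into a fixed number $l$ of groups, of diameter less than a fixed $T$, whose mutual distances tend to infinity. Let $t^n_i$ be the first element of the $i$-th group. Passing to a further subsequence, we may assume that $x^n_{t^n_i}$ converges for each $i$. Proposition \ref{pro.glue} now gives a contradiction. \qed

\section{The proof of Theorem \ref{thm.equiv}}
The main point is that, outside the range \eqref{eq.range}, an intersection that rational homology does not detect can be removed.

\begin{pro}\label{pro.remove}
Suppose that the type of $z$ does not satisfy \eqref{eq.range} and that $f$ is not $\Q$-transverse at $z$. Then there are neighborhoods $U^\sigma$ of $z$ in $W^\sigma(z)$, $\sigma=s,u$, and continuous maps $\tau:M\to M$ arbitrarily $C^0$-close to the identity, such that $\tau(U^u)\cap U^s=\emptyset$.
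\end{pro}

\begin{proof}
Let $(u,c)$ be the type of $z$ and let $g=\pi|_{D^u}$ be a defining map. Let $k$ be the codimension of $T_zW^u(z)+T_zW^s(z)$, and put $n=k+u-c$. Since $k\le\min\{c,m-u\}$, the hypothesis gives
\[
k\le2\quad\text{or}\quad n\le k.
\]
The rank of $Dg(z)$ is $c-k$. After a linear change of coordinates in $\R^c$, there are $C^1$ coordinates $(a',a'')\in\R^n\times\R^{c-k}$ on $D^u$, centered at $z$, in which
\[
g(a',a'')=(g'(a',a''),a''),\qquad g'(a',a'')\in\R^k.
\]
Choose a product $U=U'\times U''$ of closed cubes about $0$ on which $g$ is not $\Q$-essential. Put $g_0=g'(\cdot,0):U'\to\R^k$. The homotopy $(g'(a',ta''),a'')$, $0\le t\le1$, has constant zero set and joins $g_0\times\id$ to $g$. Hence $g_0$ is not $\Q$-essential. In particular $k\ge1$.

Fix $\delta>0$. In a sufficiently fine triangulation of $U'$, there is a subcomplex $X_0$ that contains $\{|g_0|\ge\delta\}$ and misses $g_0^{-1}(0)$.

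\begin{claim}
The map $g_0/|g_0|:X_0\to S^{k-1}$ extends to a continuous map $\phi:U'\to S^{k-1}$.
\end{claim}

If $k=1$, then $g_0$ has constant sign on $X_0$. Otherwise a path joining points of opposite sign would make $g_0$ $\Q$-essential.

If $k=2$, every loop in $X_0$ bounds a singular disk in $U'$, so $g_0$ has winding number zero along it. Thus $g_0$ has a continuous argument on $X_0$, and this argument extends to $U'$ by Tietze's theorem.

Let $k\ge3$, so that $n\le k$. By Hopf's extension theorem \cite[Section 8.1]{Sp}, the extension exists if and only if the pullback under $g_0$ of the generator of $H^k(\R^k,\R^k\setminus\{0\};\Z)$ vanishes in $H^k(U',X_0;\Z)$. This class vanishes on $H_k(U',X_0;\Q)$, so it is a torsion class. If $n<k$, the group $H^k(U',X_0;\Z)$ is zero. If $n=k$, it is the top compactly supported cohomology group of the orientable manifold with boundary $U'\setminus X_0$, and so it is free abelian. In both cases the class vanishes. This proves the claim.

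The map $\tilde g_0=\max\{|g_0|,\delta\}\,\phi$ has no zeros and is $2\delta$-close to $g_0$. Consequently
\[
\tilde g(a',a'')=\bigl(g'(a',a'')+\tilde g_0(a')-g_0(a'),\ a''\bigr)
\]
has no zeros on $U$ and is $2\delta$-close to $g$. Extend $\tilde g-g$ to a continuous map $E:M\to\R^c$ with $|E|\le2\delta$.

Take a chart at $z$ whose first $c$ coordinates are $\pi$. Take a cutoff function $\beta$ supported in the chart and equal to $1$ near $z$. For small $\delta$, let $\tau$ add $\beta E$ to the first $c$ coordinates. The proposition holds with $U^u=U\cap\{\beta=1\}$ and with any neighborhood $U^s$ contained in $\pi^{-1}(0)$. These sets do not depend on $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.equiv}]
Theorem \ref{thm.hom} gives (b)$\Rightarrow$(c), the implication (c)$\Rightarrow$(d) is trivial, and Lemma \ref{lem.C0} gives (b)$\Rightarrow$(a). It remains to show that if (b) fails at a point $z$, then (a) and (d) fail. Such a point is a tangency, so Proposition \ref{pro.remove} applies to it. The maps $\tilde h^u=\tau\circ h^u$ and $\tilde h^s=h^s$ show that (a) fails.

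Choose $\e$ so that Lemma \ref{lem.local} holds with $2\e$ for both $U^u$ and $U^s$. Given $d>0$, choose $\tau$ within $\e$ of the identity, and so close to it that $\psi_0=f\circ\tau$ and $\psi_k=f$ for $k\ne0$ form a $d$-method. If a trajectory $\{y_k\}$ of this method $\e$-shadowed the orbit of $z$, then $y_0\in U^u$ and $\tau(y_0)\in U^s$. This is impossible, so (d) fails.
\end{proof}

\section{A local model in dimension seven}
In this section we construct the two tangencies used in Theorem \ref{thm.example}. The case $b=1$ below gives dimension seven. We identify $\R^3$ with $\CC\times\R$, denote by $\pr:\R^3\to\CC$ the projection, and put $\ee=(0,1)\in\CC\times\R$.

\begin{pro}\label{pro.model}
Let $b\ge1$ and $0<\rho<1/10$. There are $C^\infty$ maps $g:\R^3\times\R^b\to\R^3$ and $\Psi:\R^3\to\R^3$ with the following properties.
\begin{enumerate}[label=\rm(\arabic*)]
\item $|g|\le\rho$. The set $Z=g^{-1}(0)$ is nonempty and lies in the closed $\rho$-ball about $(\ee,0)$. The map $g$ is $\Z/2$-essential on every neighborhood of every point of $Z$.
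\item $\Psi^{-1}(0)=\{0\}$, the local degree of $\Psi$ at $0$ is $2$, and $|\Psi(\eta)|\le|\eta|$ for $|\eta|\le1/2$.
\item For $n\ge1$ put
\begin{align*}
G_n(w,t)&=2^{-n}w-\Psi(\ee+2^ng(w,t)),\\
Q_n&=\{(w,t):|w-\ee|\le2\rho,\ |\ee+2^ng(w,t)|\le1/2\}.
\end{align*}
Then $DG_n$ is surjective at every zero of $G_n$ in $Q_n$.
\item For infinitely many $n$, the map $G_n$ has no zero in $Q_n$.
\end{enumerate}
\end{pro}

\begin{proof}
\textbf{Step 1: one piece.}
For $w=(\zeta,w_3)\in\CC\times\R$ with $\zeta\ne0$, put $\theta=\arg\zeta$ and $\nu=|\zeta|-2+iw_3$. Then $(\theta,\nu)$ are coordinates on the open solid torus $\{|\nu|<2\}$, which lies in the ball $B=\{|w|\le4\}$. On
\[
D=\{(w,t)\in\R^3\times\R^b:|\nu|<3/2,\ |t|<2\}
\]
consider the smooth functions
\[
\ell=\nu+\bar\nu e^{i\theta}=2\operatorname{Re}(\nu e^{-i\theta/2})\,e^{i\theta/2},\qquad s=|\nu|^2+|t|^2-1 .
\]
The key property of $\ell$ is that
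\begin{equation}\label{eq.square}
\ell^2\in[0,\infty)\,\zeta .
\end{equation}
Define the following subsets of $D$:
\[
V=\{s<0\},\qquad K=\{s=0,\ \ell=0\},\qquad O=D\setminus\{|\ell|^2\le s\le1/2\}.
\]
The set $K$, which is a Klein bottle when $b=1$, projects onto the M\"obius band
\[
\Sigma=\{w:|\nu|\le1,\ \ell=0\}.
\]
The set $O$ is open, contains $\overline V\setminus K$, and misses $K$. Its closure $Y$ is compact and contains $\overline V$. Every point of $K$ is a limit of points outside $Y$. Indeed, multiplying $(\nu,t)$ by a number slightly larger than $1$ moves the point into the open set $\{|\ell|^2<s<1/2\}$, which misses $O$.

Next consider the compact $3$-manifold
\[
N=\{\nu=xe^{i\theta/2},\ t=(t_1,0,\dots,0)\ :\ x\in[-\tfrac12,\tfrac12],\ t_1\in[\tfrac12,\tfrac32]\}\subset D,
\]
which is the product of a M\"obius band and an interval. On $N$ we have $(\ell,s)=(2\nu,x^2+t_1^2-1)$. At each point of $\partial N$, either $|\ell|=1$, or $s<0$, or $s>1$. Hence $\partial N\subset O$. For small real $c>0$, the value $(c,0)$ is a regular value of $(\ell,s)|_N$ with exactly one preimage, namely $\theta=0$, $\nu=c/2$, $t_1=(1-c^2/4)^{1/2}$. Therefore
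\begin{equation}\label{eq.deg}
(\ell,s):\partial N\to\R^3\setminus\{0\}\quad\text{has degree $1$ modulo $2$.}
\end{equation}
Finally, choose nonnegative $C^\infty$ functions $\chi_O$ and $\chi_V$ on $\R^3\times\R^b$ that are positive exactly on $O$ and on $V$, respectively. The map
\[
g_*=(\chi_O\,\ell,\ -\chi_V),
\]
extended by zero, is smooth and supported in $Y$. Its zero set in $\overline V$ is $K$.

\smallskip
\textbf{Step 2: placing copies of the piece.}
We choose maps
\[
\sigma_k(w,t)=(\bar\sigma_k(w),\ t^{(k)}+r_kt),\qquad \bar\sigma_k(w)=w^{(k)}+r_kw\qquad(k\ge1),
\]
with $0<r_k\to0$. We write $V_k,K_k,O_k,Y_k$ for the images of $V,K,O,Y$ under $\sigma_k$, and $\Sigma_k=\bar\sigma_k(\Sigma)$. We require:
\begin{enumerate}[label=(\roman*)]
\item the sets $Y_k$ are pairwise disjoint and lie in the open $\rho$-ball about $(\ee,0)$;
\item $\bar\sigma_k(B)$ lies in the open $\rho$-ball about $\ee$ and misses $\Sigma_1,\dots,\Sigma_{k-1}$;
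\item every neighborhood of a point of $\bigcup_kK_k$ contains some $\sigma_n(D)$.
\end{enumerate}
To arrange this, fix a countable dense subset $K'$ of $K$. List the pairs $(k,x)$ with $k\ge1$ and $x\in K'$ as $(k(n),x(n))$, $n\ge2$, so that each pair occurs infinitely often and $k(n)<n$. Start with a small copy near $(\ee,0)$.

At stage $n$, the point $\sigma_{k(n)}(x(n))$ is a limit of points outside $Y_1\cup\dots\cup Y_{n-1}$, by Step 1 and (i). The set $(\Sigma_1\cup\dots\cup\Sigma_{n-1})\times\R^b$ is closed and nowhere dense. So within distance $1/n$ of that point there is a small ball avoiding both sets. A sufficiently small copy at the center of this ball satisfies (i) and (ii), and the resulting sequence satisfies (iii).

Put $g_k=g_*\circ\sigma_k^{-1}$ and $\zeta_k(w)=\pr\bar\sigma_k^{-1}(w)$.

\smallskip
\textbf{Step 3: threading an axis through the M\"obius bands.}
Let $U\subset\R^3$ be the closed $3\rho$-ball about $\ee$.

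\begin{claim}\label{claim.thread}
For every $k$ there is a $C^\infty$ diffeomorphism $\Theta_k$ of $\R^3$, with compact support in $\Int U$, such that $\pr\Theta_k^{-1}(w)$ is a negative multiple of $\zeta_j(w)$ for all $j\le k$ and $w\in\Sigma_j$.
\end{claim}

Choose maps $\tau_j(\zeta,w_3)=(-r_j'\zeta,\ c_j'+r'_jw_3)$, with $r'_j>0$ and $c'_j\in\R$, such that the balls $\tau_j(B)$ are pairwise disjoint and lie in $\Int U$. These maps preserve orientation. It suffices to find $\Theta_k$ with $\Theta_k\circ\tau_j=\bar\sigma_j$ on $\Sigma$ for all $j\le k$.

Put $\Theta_0=\id$ and suppose that $\Theta_{k-1}$ is constructed. Both $\Theta_{k-1}\circ\tau_k$ and $\bar\sigma_k$ are orientation-preserving embeddings of $B$ in the manifold
\[
\Int U\setminus(\Sigma_1\cup\dots\cup\Sigma_{k-1}).
\]
This manifold is connected by Alexander duality, since a disjoint union of M\"obius bands has no second cohomology. We use the disk theorem \cite[Chapter 8, Theorem 3.1]{Hi}: two smooth embeddings of a closed disk in a connected manifold differ by a compactly supported diffeomorphism, provided that they have positive codimension or induce the same orientation. Composing $\Theta_{k-1}$ with the resulting diffeomorphism gives $\Theta_k$. This proves the claim.

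\smallskip
\textbf{Step 4: the map $g$.}
Put $n_0=0$. We choose numbers $a_k>0$ and integers $n_k>n_{k-1}$ alternately. First take $a_k$ so small that
\begin{equation}\label{eq.amp}
\|a_kg_k\|_{C^k}\le2^{-k-1}\rho,\qquad \sup|a_kg_k|<2^{-n_{k-1}-1}.
\end{equation}
Then take $n_k$ so large that $\|\Theta_k\|_{C^k(U)}\le2^{n_k/2}$ and, for every $j\le k$,
\begin{equation}\label{eq.avoid}
(w,t)\in\overline{V_j},\ \ |a_jg_j(w,t)|\le2^{1-n_k}
\ \Longrightarrow\ \pr\Theta_k^{-1}(w)\notin[0,\infty)\,\zeta_j(w).
\end{equation}
This is possible by compactness. Indeed, $\zeta_j\neq0$ on $\overline{V_j}$, so the conclusion of \eqref{eq.avoid} is an open condition there. By Claim \ref{claim.thread} it holds on $K_j$, which is the zero set of $g_j$ in $\overline{V_j}$.

Let $\chi:\R^3\times\R^b\to[0,\rho/2]$ be a $C^\infty$ function whose zero set is the closure of $\bigcup_kV_k$. Define
\[
g=\chi\,\ee+\sum_{k\ge1}a_kg_k .
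\]
By \eqref{eq.amp}, the map $g$ is $C^\infty$ and $|g|\le\rho$. Its real component is negative on $\bigcup_kV_k$, positive outside the closure of this set, and zero elsewhere. On $V_k$ we have $g=a_kg_k$.

The open set $O_k$ misses every $Y_j$ with $j\neq k$. So on $O_k$, the complex component of $g$ is a positive multiple of $\ell\circ\sigma_k^{-1}$, and the real component has the same sign as $s\circ\sigma_k^{-1}$. In particular $g$ has no zero in $O_k$. On $\partial N$, the linear homotopy between $g\circ\sigma_k$ and $(\ell,s)$ has no zeros. By \eqref{eq.deg}, $g$ is $\Z/2$-essential on $\sigma_k(N)$.

The set $Z$ contains each $K_k$ and lies in the closure of $\bigcup_kV_k$. Since $\overline{V_k}\setminus K_k\subset O_k$, every point of $Z$ either belongs to some $K_k$ or is a limit of points of $V_k$ with $k\to\infty$. In both cases each of its neighborhoods contains some $\sigma_n(D)$, and hence $\sigma_n(N)$. This proves (1).

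\smallskip
\textbf{Step 5: the map $\Psi$.}
For $\eta=(\eta',\eta_3)\in\CC\times\R$ put
\[
P(\eta)=\exp(-|\eta|^{-2})\,\bigl((\eta')^2,\ \eta_3\bigr),\qquad P(0)=0.
\]
We define diffeomorphisms $\Theta^{(n)}$, $n\ge1$, supported in $\Int U$. If $n=n_k$, let $\Theta^{(n)}=\Theta_k$. Otherwise let $\Theta^{(n)}(w)=w+\beta(w)c_n$. Here $\beta$ is a fixed cutoff function supported in $\Int U$ and equal to $1$ on the $\frac52\rho$-ball about $\ee$. The vector $c_n$ is a regular value of
\begin{equation}\label{eq.sard}
(w,t)\mapsto w-2^nP(\ee+2^ng(w,t)),
\end{equation}
which exists by Sard's theorem. We take it so small that $|c_n|<\rho/4$ and $\Theta^{(n)}$ is a diffeomorphism. Then $(\Theta^{(n)})^{-1}(w)=w-c_n$ near the closed $2\rho$-ball about $\ee$. For each $r$ there is a constant $C_r$ with
\[
\|\Theta^{(n)}\|_{C^r(U)}\le C_r2^{n/2}\quad\text{for all }n.
\]

Since $\rho<1/10$, the balls $2^{-n}U$ are pairwise disjoint. Let
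\[
\Theta(w)=2^{-n}\Theta^{(n)}(2^nw)\quad\text{for } w\in2^{-n}U,
\]
and let $\Theta$ be the identity elsewhere. Then $\Theta$ is an orientation-preserving homeomorphism fixing $0$, it is a diffeomorphism away from $0$, and $|\Theta(w)|\le2|w|$. Put $\Psi=\Theta\circ P$.

To see that $\Psi$ is smooth at $0$, note that for $0<|w|\le1$, $0<|\eta|\le1/2$ and $r\ge1$,
\[
|D^r\Theta(w)|\le C_r'|w|^{1/2-r},\qquad |D^rP(\eta)|\le C_r'|\eta|^{-3r-2}|P(\eta)|.
\]
The second bound uses $|((\eta')^2,\eta_3)|\ge|\eta|^2/2$. The chain rule gives
\[
|D^r\Psi(\eta)|\le C_r''|\eta|^{-5r}|P(\eta)|^{1/2},
\]
which tends to $0$ as $\eta\to0$. So $\Psi$ is $C^\infty$. The map $P$ has its only zero at $0$, with local degree $2$, and $|P(\eta)|\le e^{-4}|\eta|$ for $|\eta|\le1/2$. This proves (2).

\smallskip
\textbf{Step 6: the zeros of $G_n$.}
For $w\in U$, the equation $G_n(w,t)=0$ is equivalent to
\begin{equation}\label{eq.zero}
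(\Theta^{(n)})^{-1}(w)=2^nP(\ee+2^ng(w,t)).
\end{equation}
Since $\Theta$ is a diffeomorphism away from $0$, a solution is regular for one equation if and only if it is regular for the other. If $n$ is not one of the $n_k$, then on $Q_n$ equation \eqref{eq.zero} says that the map \eqref{eq.sard} takes its regular value $c_n$. This proves (3) for these $n$.

Let $n=n_k$, and suppose that $(w,t)\in Q_n$ solves \eqref{eq.zero}. The real component of $2^ng(w,t)$ is at most $-1/2$. Hence $(w,t)\in V_j$ for some $j$, and $g(w,t)=a_jg_j(w,t)$. The second inequality in \eqref{eq.amp} forces $j\le k$. Moreover $|g(w,t)|\le2^{1-n}$, so \eqref{eq.avoid} gives
\[
\pr\Theta_k^{-1}(w)\notin[0,\infty)\,\zeta_j(w).
\]
But the complex component of the right side of \eqref{eq.zero} is a nonnegative multiple of $(\ell\circ\sigma_j^{-1})^2(w,t)$. By \eqref{eq.square} it lies in $[0,\infty)\,\zeta_j(w)$. This contradiction shows that $G_{n_k}$ has no zero in $Q_{n_k}$, which proves (4) and completes (3).
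\end{proof}

\section{The proof of Theorem \ref{thm.example}}
We insert the model of Proposition \ref{pro.model}, with $b=u-u'$, into a gradient-like diffeomorphism, and then make all other intersections transverse.

\subsection*{The gradient-like diffeomorphism}
Take a Morse function on $M$ with distinct critical values. Just above its absolute minimum there is a band $S^{m-1}\times[0,1]$ without critical points. In this band, create two cancelling pairs of critical points of indices $(u'-1,u')$ and one pair of indices $(u,u+1)$, and order their values by index \cite[Lemma 8.2 and Theorem 4.8]{Mi}.

We obtain a Morse function $h$ with distinct critical values and with critical points $p,q,r$ of indices $u,u',u'$, whose values $h(p)>h(q)>h(r)$ are consecutive. All the new indices lie in $[2,m-2]$, so the regular levels in the band are connected.

After an affine change of $h$, we may assume that $h(q)=0$, $h(p)>2$, $h(r)<-2$, and that $h=|x^-|^2-|x^+|^2$ in a chart centered at $q$ which contains the ball of radius $10$. We split the coordinates as
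\[
x^+=(y,y')\in\R^3\times\R^{u'-3},\qquad x^-=(w,t,w')\in\R^3\times\R^b\times\R^{m-u-3}.
\]
Let $f_0$ be the time-one map of a gradient-like vector field for $-h$ that equals $(\log2)(x^+,-x^-)$ on this ball and has the same form in Morse charts at the other critical points. Then
\[
f_0(x^+,x^-)=(2x^+,x^-/2)\quad\text{for }|x^+|,|x^-|\le3.
\]
Choose $\delta\in(0,1/2)$ so small that $f_0$ sends the closure of each of the connected open sets
\[
R_1=\{|h-1|<\delta\},\qquad R_2=\{|h+1|<\delta\}
\]
strictly below that set, with respect to $h$.

\subsection*{Inserting the model}
Take $g$ and $\Psi$ from Proposition \ref{pro.model}, and consider the smooth closed disks
\begin{align*}
L&=\{y=g(w,t),\ w'=0,\ |(w-\ee,t,y')|\le2\rho\},\\
L'&=\{w=\Psi(y+\ee),\ y'=0,\ |(y+\ee,t,w')|\le\rho\}.
\end{align*}
Their dimensions are $u$ and $m-u'$. By Proposition \ref{pro.model}(1) and (2), we have $L\subset R_1$ and $L'\subset R_2$ if $\rho$ is small enough.

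The sets $W^u(p,f_0)\cap R_1$ and $W^s(r,f_0)\cap R_2$ are nonempty, properly embedded submanifolds of $R_1$ and $R_2$, of the same dimensions as $L$ and $L'$. By the disk theorem there are diffeomorphisms $\varphi_1,\varphi_2$, with compact supports in $R_1,R_2$, such that $L\subset\varphi_1(W^u(p,f_0))$ and $L'\subset\varphi_2(W^s(r,f_0))$. Put
\[
f_1=\varphi_1\circ f_0\circ\varphi_2^{-1}.
\]
By the choice of $\delta$, the fixed points of $f_1$ are the critical points of $h$, they are hyperbolic, and $h\circ f_1<h$ at all other points. Moreover,
\begin{align*}
W^u(p,f_1)\cap R_1&=\varphi_1(W^u(p,f_0)\cap R_1),\\
W^s(r,f_1)\cap R_2&=\varphi_2(W^s(r,f_0)\cap R_2).
\end{align*}
So $W^u(p,f_1)$ coincides with $L$ in an ambient neighborhood of each interior point of $L$, and the same holds for $W^s(r,f_1)$ and $L'$.

The forward $f_1$-orbit of a point of $L$ is given by $(2^nx^+,2^{-n}x^-)$ up to and including the first time at which $h<-1+\delta$. Indeed, before that time $|x^-|\le2$ and hence $|x^+|\le3$. The analogous statement holds for backward orbits of points of $L'$. This has three consequences.

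\begin{enumerate}[label=(\Alph*)]
\item $L\cap W^s(q)$ is the compact set $\tilde Z=L\cap\{x^+=0\}$, which lies in the interior of $L$. At its points, $(w,t,y')\mapsto(g(w,t),y')$ is a defining map. By Proposition \ref{pro.model}(1), $f_1$ is $\Z/2$-transverse at these points.
\item $L'\cap W^u(q)$ is the single point $z_*$ at which $y=-\ee$ and all other coordinates vanish. There $(y,y')\mapsto(-\Psi(y+\ee),y')$ is a defining map. It has local degree $\pm2$, so $f_1$ is $\Q$-transverse at $z_*$.
\item If $x\in L$ and $f_1^n(x)\in L'$, then the coordinates of $x$ satisfy $y'=0$, $(w,t)\in Q_n$ and $G_n(w,t)=0$. By Proposition \ref{pro.model}(3), $f_1^n(L)$ and $L'$ are transverse for every $n\ge1$. By Proposition \ref{pro.model}(4), there is an infinite set $\mathcal N$ of positive integers with
\begin{equation}\label{eq.empty}
f_1^n(L)\cap L'=\emptyset\qquad(n\in\mathcal N).
\end{equation}
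\end{enumerate}

Let $X$ be the union of the fixed points and of the $f_1$-orbits of $\tilde Z$ and $z_*$. It is compact and invariant.

\begin{claim}\label{claim.E}
There is a compact neighborhood $E$ of $X$ such that every $f_1$-orbit contained in $E$ but not in $X$ meets $L$ and later $L'$.
\end{claim}

Choose one regular value $c$ between each two consecutive critical values of $h$, taking $c_1=1-\delta$ and $c_2=-1-\delta$ in the two gaps next to $h(q)$. An orbit that passes from above $c$ to below $c$ meets the compact set $D_c=\{h\circ f_1\le c\le h\}$. We have $X\cap D_{c_1}=\tilde Z$ and $X\cap D_{c_2}=\{z_*\}$, while $X\cap D_c=\emptyset$ for the other chosen values. If $E$ is small enough, it misses those other sets $D_c$, and
\[
E\cap D_{c_1}\cap W^u(p)\subset L,\qquad E\cap D_{c_2}\cap W^s(r)\subset L'.
\]
A nonconstant orbit in $E$ therefore goes from $p$ to $q$, from $q$ to $r$, or from $p$ to $r$. It meets $L$ if it comes from $p$, and it meets $L'$ if it goes to $r$. In the first two cases it lies in $X$, by (A) and (B). This proves the claim.

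\subsection*{Removing the other tangencies}
We use a relative form of the Kupka--Smale argument. Let $\mathcal G$ be the set of $C^\infty$ diffeomorphisms $f$ that have the same $1$-jet as $f_1$ at each point of $E$ and satisfy $h\circ f<h$ on $\overline{M\setminus E}$. It contains $f_1$, and it is an open subset of a closed subset of $\operatorname{Diff}^\infty(M)$, so it is a Baire space. For $f\in\mathcal G$, the function $h$ decreases strictly along nonconstant orbits. Hence $\Omega(f)$ consists of the hyperbolic fixed points of $f_1$, and $f$ satisfies Axiom A and has no cycles.

\begin{claim}\label{claim.KS}
Some $f\in\mathcal G$ has no tangency in $M\setminus E$.
\end{claim}

Fix two fixed points $a,a'$, small compact local invariant disks at them, an integer $n$, and a compact set $C\subset M\setminus E$. Consider the condition that $f^n(W^u_{\rm loc}(a))$ and $f^{-n}(W^s_{\rm loc}(a'))$ be transverse at all their common points in $C$. This condition is open in $\mathcal G$.

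It is also dense. Given $f$, each point of $C$ is the center of a closed coordinate ball $B\subset M\setminus E$ with $\max_Bh\circ f<\min_Bh$. Every orbit meets $B$ at most once. If $\varphi$ is close to the identity and supported in $\Int B$, replacing $f$ by $f\circ\varphi$ does not change $W^u(a)\cap B$, and it replaces $W^s(a')\cap B$ by its preimage under $\varphi$. Let $\varphi$ be a small translation near a smaller concentric ball $B'$. By Sard's theorem, almost every such translation gives transversality on $B'$. Cover $C$ by finitely many balls $B'$ and perturb in them successively, using openness at each step. This gives density.

Countably many of these conditions exclude all tangencies in $M\setminus E$, so the claim follows from Baire's theorem.

Fix $f$ as in Claim \ref{claim.KS}. Orbits that leave $E$ contain no tangency. Along an orbit contained in $E$, the maps $f$ and $f_1$ have the same derivatives, so their invariant manifolds have the same tangent spaces. By Claim \ref{claim.E} and (C), such an orbit contains no tangency unless it lies in $X$. Along $X\subset\Int E$, the germs of the invariant manifolds of $f$ are those of $f_1$. By (A), (B) and Lemma \ref{lem.C0}, $f$ satisfies the $C^0$ transversality condition. Its tangencies lie on the orbits of $\tilde Z$ and $z_*$, which have types $(u,u')$ and $(u',u')$. This proves assertions (1) and (2) of Theorem \ref{thm.example}.

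\subsection*{Failure of shadowing}
Fix $z\in\tilde Z$. Choose $\e>0$ so small that the $3\e$-neighborhood of $X$ lies in $E$, and that Lemma \ref{lem.local} holds with $3\e$ for the neighborhood $L$ of $z$ in $W^u(z)$ and for the neighborhood $L'$ of $z_*$ in $W^s(z_*)$. For $n\in\mathcal N$ put
\[
x_k=f^k(z)\quad(k\le n/2),\qquad x_k=f^{k-n}(z_*)\quad(k>n/2).
\]
Since $z\in W^s(q)$ and $z_*\in W^u(q)$, this is a $d_n$-pseudotrajectory with $d_n\to0$. Suppose that an orbit $\{y_k\}$ of $f$ $\e$-shadows it. That orbit stays in $E$, so it is an orbit of $f_1$. By Lemma \ref{lem.local}, $y_0\in L$ and $y_n\in L'$. This contradicts \eqref{eq.empty}. Hence $f$ does not have the shadowing property.

\subsection*{Failure of inverse shadowing}
Near $z$ and $z_*$, the disks $L$ and $L'$ are the zero sets of
\[
\pi=(y-g(w,t),\,w')\qquad\text{and}\qquad\pi'=(w-\Psi(y+\ee),\,y'),
\]
respectively. Choose cutoff functions $\beta,\beta'$ with values in $[0,1]$, supported in small neighborhoods of $z,z_*$ where this is so. Decreasing $\e$, we may assume that they equal $1$ on the $3\e$-balls about these points. Let $0<d<\e$ be arbitrary and let $\delta_0>0$ be small.

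Let $R$ be the radial retraction onto the $\delta_0$-ball. Let $\tau:M\to M$ subtract $\beta\cdot(R\circ\pi)$ from the coordinates $(y,w')$. Then $\tau$ sends into $L$ every point of the $3\e$-ball about $z$ at which $|\pi|\le\delta_0$.

For $n\in\mathcal N$, the map $\pi'$ has no zero on the compact set $f_1^n(L)\cap\operatorname{supp}\beta'$, by \eqref{eq.empty}. Extend $\pi'/|\pi'|$ from this set to a continuous map $\phi_n$ on $M$ with $|\phi_n|\le1$. Let $\tau_n'$ add $\delta_0\beta'\phi_n$ to the coordinates $(w,y')$. Then $|\pi'\circ\tau'_n|\ge\delta_0$ at all points of $f_1^n(L)$ in the $3\e$-ball about $z_*$.

If $\delta_0$ is small enough, independently of $n$, the maps
\[
\psi_{-1}=\tau\circ f,\qquad \psi_{n-1}=\tau_n'\circ f,\qquad \psi_k=f\quad(k\ne-1,n-1)
\]
form a $d$-method. Let $x^n$ be the point with coordinates $(2^{-n}z_*^+,z^-)$. The orbit segment $f^k(x^n)$, $0\le k\le n$, is given by the linear formula and lies within $o(1)$ of $X$. In particular $x^n\to z$ and $f^n(x^n)\to z_*$.

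Suppose that, for every $n\in\mathcal N$, a trajectory $\{y^n_k\}$ of the above method $\e$-shadows the orbit of $x^n$. The backward orbit of any limit point of $f(y^n_{-1})$ stays within $2\e$ of that of $z$, so this limit point lies in $L$. Hence $y_0^n=\tau(f(y^n_{-1}))\in L$ for large $n$. The points $y^n_0,\dots,y^n_{n-1}$ lie in $E$, so $f(y^n_{n-1})\in f_1^n(L)$. This point is within $3\e$ of $z_*$, and therefore $|\pi'(y^n_n)|\ge\delta_0$.

On the other hand, the forward orbit of any limit point of $y^n_n$ stays within $\e$ of that of $z_*$. So this limit point lies in $L'$, where $\pi'=0$. This is a contradiction. Since $d$ was arbitrarily small, $f$ does not have the inverse shadowing property. The proof of Theorem \ref{thm.example} is complete. \qed

\begin{rk}
If the construction is carried out with $\varphi_2$ and $z_*$ omitted, the result is $\Z/2$-transverse everywhere. If $\varphi_1$ and $\tilde Z$ are omitted, it is $\Q$-transverse everywhere. Both diffeomorphisms have the shadowing property by Theorem \ref{thm.hom}. Thus each tangency of our example also occurs in a diffeomorphism with shadowing, and so does each transverse intersection (take products of north--south maps of spheres). Consequently, in dimension at least seven, no condition imposed separately at each point $z$ on the germ of the pair $(W^u(z),W^s(z))$ can characterize shadowing among Axiom A diffeomorphisms.
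\end{rk}

\end{document}
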